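\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title{On minimal flows of arbitrary $p$-adic and $o$-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{ques}{Newelski's Question}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\Q}{\mathbb{Q}_p}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\pCF}{p\mathrm{CF}}
\newcommand{\WGen}{\mathrm{WGen}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Ad}{\mathrm{Ad}}
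\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sq}{\subseteq}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a $p$-adically closed field or an $o$-minimal expansion of a real closed field, and let $G$ be any group definable in $M$. We prove that all weakly generic types on $G$ are almost periodic exactly when $G$ has definable $f$-generics or has only boundedly many global weakly generic types. The answer is the same over $M$, over its Shelah expansion, and over a monster model.

This criterion was known for groups definable over $\Q$ which are commutative (Yao and Zhang) or, more generally, definably amenable (Pillay, Yao and Zhang). We remove the amenability hypothesis and the restriction on parameters, and treat the $o$-minimal case by the same method.
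\end{abstract}

\section{Introduction}

A group $G$ definable in a structure $M$ acts by left translation on its type space $S_G(M)$. Newelski \cite{N} used this flow to propose two substitutes for the generic types of stable group theory. A type is \emph{almost periodic} if it lies in a minimal subflow. A definable set is \emph{generic} if $G$ is a finite union of its left translates, and \emph{weakly generic} if its union with some non-generic definable set is generic. A type is (weakly) generic if all its members are. The set $\WGen(S_G(M))$ of weakly generic types is the closure of the set $\AP(S_G(M))$ of almost periodic types, which led to the following problem.

\begin{ques}
For groups definable in $o$-minimal structures, or in NIP structures, must weakly generic types be almost periodic?
\end{ques}

Chernikov and Simon \cite{CS} repeated the question for definably amenable NIP groups. Pillay and Yao \cite{PY} showed that $(\mathbb R,+)^2\times\mathrm{SO}(2,\mathbb R)$ is a counterexample. The problem then became to determine the groups for which the answer is positive.

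Work on this problem has started from a \emph{decomposition} of $G$, by which we mean an exact sequence of definable groups and definable maps
\begin{equation}\label{dec}
1\rightarrow H\rightarrow G\xrightarrow{\ \pi\ } C\rightarrow 1
\end{equation}
where $H$ has definable $f$-generics (dfg) and $C$ has finitely satisfiable generics (fsg). Yao and Zhang \cite{YZ1} introduced stationarity and showed that it gives a positive answer for groups with a decomposition, over $\Q$ and in the $o$-minimal setting. In \cite{YZ2} they proved that for a commutative group definable over $\Q$, the answer is positive if and only if the group has dfg or is stationary. The strongest result known to us is due to Pillay, Yao and Zhang \cite[Corollary 1.1]{PYZ}: for a \emph{definably amenable} group definable \emph{over $\Q$}, the answer is positive if and only if the group has dfg or has boundedly many global weakly generic types. A group with a decomposition is definably amenable, so these results do not apply to a group such as $\mathrm{SL}_2$.

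This paper settles the problem for all definable groups. From now on, $M$ is any $p$-adically closed field or any $o$-minimal expansion of a real closed field, and $G$ is any group definable over $M$. We call $G$ \emph{stationary} if it has boundedly many global weakly generic types. Over $\Q$ this agrees with the definition in \cite{YZ2} (Remark \ref{agree}).

The proof attaches a definable function to the failure of each of the two conditions. The first is a \emph{direction function} (Definition \ref{def-dir}). It is modelled on the slope $y/x$ on $\Ga^2$, and is a variant of the notion of a bad group from \cite{YZ1}.

\begin{theorem}\label{A}
\begin{enumerate}[(i)]
\item $G$ is stationary if and only if it has no direction function over $M$.
\item If $M$ is $p$-adically closed, then $G$ is stationary if and only if it has a decomposition over $M$ in which $H$ is virtually $\Ga^s\times\Gm^t$ with $s\leq 1$.
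\end{enumerate}
\end{theorem}

Here $H$ is \emph{virtually} $A$ if some $M$-definable finite index subgroup of $H$ has an $M$-definable homomorphism to $A$ with finite kernel and image of finite index. Theorem \ref{A} implies that a dfg group is bad exactly when it is not stationary (Corollary \ref{bad}). This proves \cite[Conjecture 1]{YZ2} for $p$-adically closed fields and for $o$-minimal expansions of real closed fields. We do not treat $o$-minimal structures without a field.

The second function is a \emph{gauge} (Definition \ref{def-gauge}). Its sublevel sets include arbitrarily small generic sets.

\begin{theorem}\label{B}
If $G$ does not have dfg, then it has a gauge over $M$.
\end{theorem}

Comparing a gauge with a direction function produces a weakly generic type which is not almost periodic. This gives the harder half of the main theorem. In its statement, $M^\ext$ is the Shelah expansion of $M$ and $\M\succ M$ is a monster model.

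\begin{theorem}\label{Main}
Let $M$ be a $p$-adically closed field or an $o$-minimal expansion of a real closed field. For every group $G$ definable over $M$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\AP(S_G(M))=\WGen(S_G(M))$.
\item (Local case) $\AP(S_G(M^\ext))=\WGen(S_G(M^\ext))$.
\item (Global case) $\AP(S_G(\M))=\WGen(S_G(\M))$.
\item $G$ has dfg or $G$ is stationary.
\end{enumerate}
In particular, (i)--(iii) all fail when $G$ is not definably amenable.
\end{theorem}

We make no claim of priority for definably amenable groups over $\Q$. The corollary in \cite{PYZ} rests on a theorem of Yao and Zhang about $p$-adic groups with a decomposition. We know that theorem only through \cite{PYZ}, and we use neither it nor the corollary.

\subsection{Notations and conventions}

We write $T=\Th(M)$, and identify a definable set with its set of $\M$-points. Definable sets live in powers of the field; imaginary sorts are not allowed. The letter $N$ denotes a small model over which the groups under discussion are defined. Our general reference is \cite{S}.

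The symbol $|x|$ denotes the absolute value in the $o$-minimal case, and the multiplicatively written valuation in $\pCF$. For tuples, $\|x\|=\max_i|x_i|$. A \emph{ball} is a set $\{x\in\M:|x-a|<|b|\}$ with $b\neq0$. In $\pCF$, $\OO$ is the valuation ring and $P_k$ is the group of nonzero $k$-th powers. Each $P_k$ contains $1+p^l\OO$ for some $l\geq 1$.

The theory $T$ is NIP and distal, and has definable Skolem functions. An infinite definable subset of the line contains a ball. If $K$ is a closed and bounded definable set, then its continuous definable images are closed and bounded, and $K$ is at positive distance from any closed definable set disjoint from it.

The rest of this section states the results we quote. Sections 2, 3 and 4 prove Theorems \ref{A}, \ref{B} and \ref{Main} respectively.

\subsection{Definable topological dynamics}

Subflows are nonempty, and $[Y]$ is the set of types containing $Y$. A definable set $Y\sq G$ is \emph{thick} if for each finite $F\sq G$ there is $g\in G$ with $Fg\sq Y$. Equivalently, $G\setminus Y$ is not generic. Genericity and thickness can be tested in any model over which $Y$ is defined. By compactness, an $N$-definable $Y$ is thick if and only if $[Y]$ contains a subflow of $S_G(N)$. Hence $Y$ is generic if and only if $[Y]$ meets every subflow.

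For $r\in S_G(N)$, put $R(r,Y)=\{g\in G(N):Y\in gr\}$. A set $R\sq G(N)$ is \emph{syndetic} if $FR=G(N)$ for some finite $F\sq G(N)$.

\begin{fact}[\cite{Aus,N}]\label{dyn}
In any theory:
\begin{enumerate}[(i)]
\item $\WGen(S_G(N))$ is the closure of $\AP(S_G(N))$. The sets which are not weakly generic form an ideal, and a weakly generic type over $N$ has a global weakly generic extension.
\item A type $r\in S_G(N)$ is almost periodic if and only if $R(r,Y)$ is syndetic for all $Y\in r$.
\item A morphism of flows maps each minimal subflow onto a minimal subflow. If the morphism is surjective, every minimal subflow of the target arises in this way.
\end{enumerate}
\end{fact}

As in \cite{N}, weak genericity in $S_G(N)$ is computed in the structure $N$. By (iii), the equality $\AP=\WGen$ passes from a flow to its factors.

\subsection{Definable amenability, dfg and fsg}

A definable group is \emph{definably amenable} if it carries a left invariant Keisler probability measure. It has \emph{dfg} (resp.\ \emph{fsg}) if all left translates of some global type on it are definable over (resp.\ finitely satisfiable in) one small model. A global type is \emph{strongly $f$-generic over $N$} if all its left translates are $N$-invariant. We write $G^{00}$ for the least type-definable subgroup of bounded index, and $G^0$ for the intersection of the definable subgroups of finite index.

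\begin{fact}[\cite{CS,HP,PY}]\label{amen}
Assume NIP.
\begin{enumerate}[(i)]
\item $G$ is definably amenable if and only if some global type on $G$ has a bounded orbit. This holds if $G$ has dfg or fsg.
\item Let $G$ be definably amenable. A global type is weakly generic if and only if it is $G^{00}$-invariant, if and only if its orbit is bounded. It is strongly $f$-generic over $N$ if and only if it is weakly generic and $N$-invariant, and such types exist.
\item If $G$ has dfg, then $G^{00}=G^0$.
\end{enumerate}
\end{fact}

We also use the standard fact that, under NIP, an extension of one definably amenable group by another is definably amenable.

\begin{fact}[\cite{HPP,HP,HPS}]\label{fsg}
Assume NIP, and let $C$ be an fsg group defined over $N$.
\begin{enumerate}[(i)]
\item Weakly generic subsets of $C$ are generic. The generic types form the only minimal subflow of $S_C(N)$. Global generic types are finitely satisfiable in $N$.
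\item There is a unique left invariant global Keisler measure $\mu$ on $C$, and its restriction is the only $C(N)$-invariant Keisler measure over $N$. A definable set $Y$ is generic if and only if $\mu(Y)>0$.
\item The measure $\mu$ is generically stable over $N$. In particular, for each definable family and each real $\epsilon>0$, some finite subset of $C(N)$ meets every member of measure at least $\epsilon$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{Sd}]\label{orth}
In a distal theory, let $q(x)$ and $r(y)$ be global types, with $q$ definable over $N$ and $r$ finitely satisfiable in $N$. Then $q(x)\cup r(y)$ is complete. The same holds for the restrictions of $q$ and $r$ to a sufficiently saturated $N'\succ N$.
\end{fact}

Taking $q=r$ shows that a global type with both properties is realized.

\subsection{Shelah expansion}

The structure $M_0=M^\ext$ has a predicate for each externally definable subset of each $M^n$. Let $T_0=\Th(M_0)$, and let $\M_0$ be a monster model of $T_0$. We may assume that its reduct to the language of $T$ is $\M$.

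\begin{fact}\label{ext}
\begin{enumerate}[(i)]
\item $T_0$ is NIP and all types over $M_0$ are definable. Each set definable in $\M_0$ is externally definable in $\M$ \cite[Chapter 3]{S}. Also, $T_0$ is distal \cite{BK}.
\item Passing from $T$ to $T_0$ preserves definable amenability, dfg and fsg, and does not change $G^{00}$ \cite{CPS}.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{CPS}]\label{coheir}
A definable type $q$ over a model $K$ of an NIP theory has a unique coheir. Equivalently, for each externally definable $R\sq K^n$ there is $D\in q$ such that $D(K)\sq R$ or $D(K)\cap R=\emptyset$.
\end{fact}

\subsection{Definable groups over $M$}

\begin{fact}\label{lie}
\begin{enumerate}[(i)]
\item $G$ has an $M$-definable $C^1$ group manifold structure with finitely many charts. Definable subgroups are closed and carry the induced topology. The adjoint representation $\Ad$ is $M$-definable, and its kernel is commutative-by-finite. (See \cite{PPS} and \cite[Section 2]{JY}.)
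\item $G$ has fsg if and only if it is definably compact \cite{HPP,J}.
\item In $\pCF$, definable compactness is definable in families of definable manifolds, and in $\Q$ it is the same as compactness. (See \cite[Section 2]{PYZ} and \cite{J}.)
\end{enumerate}
\end{fact}

\begin{fact}\label{str}
\begin{enumerate}[(i)]
\item If $G$ is definably amenable, it has a decomposition \eqref{dec} over $M$ (\cite{CP} and \cite[Theorem A]{PYZ}). In the $o$-minimal case $H$ can be taken torsion-free, and then $H=H^{00}$ \cite{CP}.
\item In $\pCF$, a dfg group defined over $M$ is virtually a connected $M$-split solvable linear algebraic group \cite[Theorem 5.6]{PYZ}.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{De,Cl}]\label{cell}
In $\pCF$, let $O\sq\M^{n-1}\times\M$ and $j:O\to\M$ be $M$-definable. Then $O$ is a finite disjoint union of cells
\[
\{(y,z):y\in D,\ |\alpha(y)|\mathrel{\square_1}|z-c(y)|\mathrel{\square_2}|\beta(y)|,\ z-c(y)\in\lambda P_k\},
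\]
on each of which $|j(y,z)|$ depends only on $y$ and $|z-c(y)|$. Here $D,\alpha,\beta,c$ are $M$-definable, $\lambda\in M$, and each $\square_i$ is $<$ or no condition.
\end{fact}

The references state Fact \ref{cell} over $\Q$. It transfers to $M$ by treating parameters as additional $y$-variables.

\section{Stationarity and direction functions}

\begin{definition}\label{def-dir}
A \emph{direction function} on $G$ over $M$ is an $M$-definable partial function $\theta:G\to\M$ for which there is an $M$-definable ball $D$ such that $\theta^{-1}(J)$ is thick for every ball $J\sq D$.
\end{definition}

For finite sets $F$ of a fixed size, the requirement is a first-order sentence over $M$. So it can be checked in $M$. By composing $\theta$ with an affine map, we can make $D$ any prescribed $M$-definable ball.

\begin{lemma}\label{dir-transfer}
$G$ has a direction function over $M$ if one of the following groups has one:
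\begin{enumerate}[(i)]
\item the image of $G$ under an $M$-definable homomorphism;
\item a subgroup $K$ whose left cosets are the fibres of an $M$-definable map on $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), preimages of thick sets under a surjective homomorphism are thick.

For (ii), Skolem functions give an $M$-definable $\sigma:G\to G$ which is constant on left cosets of $K$ and satisfies $\sigma(g)\in gK$. Put $\tau(g)=\sigma(g)^{-1}g\in K$. Then $\tau(gk)=\tau(g)k$ for $k\in K$. If $Y$ is thick in $K$ and $F\sq G$ is finite, choose $k\in K$ with $\tau(F)k\sq Y$. Then $Fk\sq\tau^{-1}(Y)$. So we may compose a direction function on $K$ with $\tau$.
\end{proof}

Part (ii) applies to $M$-definable subgroups of finite index, and to $H$ in \eqref{dec}.

We begin with groups which are not definably amenable. The next lemma is a definable version of the minimal rank argument from the theory of products of matrices; see \cite{BQ}. Zhang \cite{Z} uses a related contraction property of flag varieties over $\Q$ to compute proximal flows.

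\begin{lemma}\label{boundary}
Suppose that $G$ is not definably amenable, and work in the structure $M$. There are a definable finite index subgroup $G_1$, a definable representation $\rho:G_1\to\GL(V)$, and an infinite definable $G_1$-invariant subset $X$ of a Grassmannian of $V$, such that for every nonempty definable relatively open $O\sq X$:
\begin{enumerate}[(a)]
\item each finite subset of $X$ is moved into $O$ by some element of $G_1$;
\item finitely many $G_1$-translates of $O$ cover $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G_1$ be the preimage of the identity component of the Zariski closure of $\Ad(G)$. Let $(V,\rho)$ be a composition factor of the representation $\Ad|_{G_1}$. Then $\rho(G_1)$ is irreducible as a Zariski topological space. Let $\Sigma\sq\End(V)$ be the closure of $M\cdot\rho(G_1)$ in the field topology. It is definable and closed under products and scalar multiples.

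We claim that for some composition factor, $\Sigma$ contains a nonzero singular matrix. Suppose not. Then for each factor the closed bounded set $\{L\in\Sigma:\|L\|=1\}$ lies in $\GL(V)$. Its image in $\GL(\End(V))$ under the conjugation action is definably compact, and contains the image of $G_1$. Hence the image of $G_1$ in the product of the groups $\GL(\End(V))$ is definably compact, and so definably amenable. The kernel $K$ of this homomorphism acts by scalars on each factor, so $\Ad(K)$ is solvable. By Fact \ref{lie}(i), $K$ is amenable. Thus $G_1$ and $G$ are definably amenable, a contradiction.

Fix such a factor, and let $d$ be the least rank of a nonzero element of $\Sigma$. Then $0<d<\dim V$. Put
\[
\Sigma_d=\{L\in\Sigma:\operatorname{rank}L\leq d\},\qquad \Lambda=\{L\in\Sigma_d:\|L\|=1\},\qquad X=\{\im L:L\in\Lambda\}.
\]
The set $\Lambda$ is closed and bounded, the map $\im:\Sigma_d\setminus\{0\}\to X$ is continuous, and $X$ is $G_1$-invariant. If $X$ were finite, the stabilizer in $\rho(G_1)$ of one of its points would be Zariski closed and of finite index, hence all of $\rho(G_1)$. This is impossible because $V$ is a simple module.

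Given $O$, choose $L\in\Lambda$ with $\im L\in O$. For each $L'\in\Lambda$, the translates of $\im L'$ span $V$, so $L\rho(a)L'\neq0$ for some $a\in G_1$. Whenever $L\rho(a)L'\neq 0$, its image is $\im L$, by minimality of $d$.

(a) Let $L_1,\dots,L_m\in\Lambda$. Each condition $L\rho(a)L_i\neq0$ defines a nonempty Zariski open subset of $\rho(G_1)$, so one $a$ satisfies all of them. Choose $\lambda\in M^\times$ and $h\in G_1$ with $\lambda\rho(h)$ close to $L$. By continuity, $ha\cdot\im L_i=\im(\lambda\rho(h)\rho(a)L_i)$ lies in $O$ for all $i$.

(b) Choose $a_1,\dots,a_m\in G_1$ such that the $\rho(a_i)$ span the linear span of $\rho(G_1)$. For each $L'\in\Lambda$, some $L\rho(a_i)L'$ is nonzero. Since $\Lambda$ is closed and bounded, there is $c\in M^\times$ such that $\max_i\|L\rho(a_i)L'\|\geq|c|$ for all $L'\in\Lambda$. The matrices $L\rho(a_i)L'$ of norm at least $|c|$ form a closed bounded set. It is disjoint from the closed set
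\[
Z=\{0\}\cup\{L''\in\Sigma_d\setminus\{0\}:\im L''\notin O\},
\]
and so is at positive distance from $Z$. Therefore, if $\lambda\rho(h)$ is close enough to $L$, then for every $L'\in\Lambda$ some $\lambda\rho(ha_i)L'$ lies outside $Z$. This says that $X=\bigcup_i(ha_i)^{-1}O$.
\end{proof}

\begin{coro}\label{dir-nonamen}
If $G$ is not definably amenable, it has a direction function over $M$.
\end{coro}
\begin{proof}
Use the notation of Lemma \ref{boundary}. As $X$ is infinite, there are an affine chart $U$ of the Grassmannian and a coordinate $\kappa$ on $U$ such that $\kappa(X\cap U)$ contains a ball $D$. Fix $W_0\in X$, and put $\theta(g)=\kappa(g^{-1}W_0)$ for those $g\in G_1$ with $g^{-1}W_0\in U$.

Let $J\sq D$ be a ball and let $F\sq G_1$ be finite. By (a) there is $g\in G_1$ with $g^{-1}F^{-1}W_0\sq X\cap\kappa^{-1}(J)$, that is, $Fg\sq\theta^{-1}(J)$. So $\theta$ is a direction function on $G_1$, and Lemma \ref{dir-transfer} applies.
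\end{proof}

We turn to the dfg part of a definably amenable group. The two settings need different arguments.

\begin{lemma}\label{dfg-padic}
Let $T=\pCF$ and let $H$ be a dfg group defined over $M$.
\begin{enumerate}[(i)]
\item If $H$ has no direction function over $M$, then $H$ is virtually $\Ga^s\times\Gm^t$ with $s\leq1$.
\item If $H$ is virtually $\Ga^s\times\Gm^t$ with $s\leq1$, then all global weakly generic types on $H$ are definable over $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Fact \ref{str}(ii), there are a finite index subgroup $H_1$ and a homomorphism $\varphi:H_1\to L=U\rtimes\Gm^t$ over $M$, with $U$ unipotent, $\ker\varphi$ finite, and $H'=\varphi(H_1)$ of finite index. By Lemma \ref{dir-transfer}, $H'$ has no direction function over $M$. Since $U$ is divisible, $U\sq H'$.

Suppose $\dim U\geq2$. A nonzero central element of the Lie algebra of $U$ and any element independent of it span an abelian subalgebra. So $U$ has an algebraic subgroup $K\cong\Ga^2$ over $M$. The cosets of $K$ in $H'$ are the fibres of the map to the variety $L/K$. The slope $y/x$ is a direction function on $K$: for fixed $a,b,e$, the ratio $(b+ex)/(a+x)$ tends to $e$ as $|x|\to\infty$. This contradicts Lemma \ref{dir-transfer}(ii).

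Suppose $U=\Ga$ and $\Gm^t$ acts on $U$ by a nontrivial character. Then $H'$ maps onto a group of affine maps $\{z\mapsto az+b:a\in A,\ b\in\M\}$, where $A$ has finite index in $\Gm$. On this group put $\theta(g)=g^{-1}(0)$. If $g(z)=a(z-e)$, then $\theta(g_0g)=e+g_0^{-1}(0)/a$, which tends to $e$ as $|a|\to\infty$ for fixed $g_0$. So $\theta$ is a direction function, contradicting Lemma \ref{dir-transfer}(i).

In the remaining cases $L\cong\Ga^s\times\Gm^t$ with $s\leq1$.

(ii) Let $\varphi:H_1\to L=\Ga^s\times\Gm^t$ witness the hypothesis. Global weakly generic types on $L$ are $\emptyset$-definable by \cite[Section 2]{YZ2}. We recall why. Let $a$ realize such a type. Invariance under $L^{00}=\Ga^s\times(\bigcap_kP_k)^t$ forces each nontrivial Laurent monomial in $a$ to be infinite or infinitesimal over $\M$. So a nonzero polynomial over $\M$, evaluated at $a$, has a dominant term which is determined by its support. This term decides its class modulo each $P_k$, and definability follows from quantifier elimination.

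Now let $q$ be a global weakly generic type on $H$. After translating by an element of $H(M)$, we may assume that it concentrates on $H_1$. The type $\varphi(q)$ has a bounded $L$-orbit, so it is weakly generic and therefore $\emptyset$-definable. If $\sigma$ is an $M$-definable section of $\varphi$ on its image, then $q=k\cdot\sigma(\varphi(q))$ for some $k\in\ker\varphi\sq H(M)$. Hence $q$ is definable over $M$.
\end{proof}

In the $o$-minimal case we use the $(p,q)$-theorem, which was applied to weakly generic sets in \cite{CS}. We need the following form \cite{Mat}. For a definable family in an NIP theory there are $k$ and $n$ such that, if any $k$ members of a finite subfamily have a common point, then some set of at most $n$ points meets every member of that subfamily.

\begin{lemma}\label{thick-def}
Let $H$ be a definably amenable group defined over $M$, with $H=H^{00}$. A definable subset of $H$ is thick if and only if it is weakly generic. For an $M$-definable family $(Y_b)_b$ of subsets of $H$, the set of $b$ for which $Y_b$ is thick is $M$-definable.
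\end{lemma}
\begin{proof}
A thick set belongs to an almost periodic type, so it is weakly generic. A weakly generic set belongs to an $H$-invariant global type by Fact \ref{amen}, so it is thick.

Take $k$ and $n$ as above for the family $(hY_b)_{h,b}$. We show that $Y_b$ is thick if and only if any $k$ of its translates have a common point. Necessity is clear. If the condition holds, compactness gives $(r_1,\dots,r_n)\in S_H(\M)^n$ such that each translate of $Y_b$ belongs to some $r_i$. The tuples with this property form a subflow of $S_H(\M)^n$, so we may take one in a minimal subflow. Then all the $r_i$ are almost periodic, and one of them contains $Y_b$. So $Y_b$ is weakly generic, and hence thick.
\end{proof}

\begin{lemma}\label{dfg-omin}
Let $T$ be $o$-minimal and let $H$ be as in Lemma \ref{thick-def}. If $H$ has no direction function over $M$, then all global weakly generic types on $H$ are definable over $M$.
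\end{lemma}
\begin{proof}
For an $\M$-definable $\theta:H\to\M$, put
\[
Z(\theta)=\{t\in\M:\theta^{-1}(t-\epsilon,t+\epsilon)\text{ is thick for all }\epsilon>0\}.
\]
By Lemma \ref{thick-def}, this set is definable over $M$ uniformly in the parameters of $\theta$. If some $Z(\theta)$ contained an interval, we could choose the parameters and the interval in $M$ and obtain a direction function. So every $Z(\theta)$ is finite. In particular, $Z(\theta)\sq N$ whenever $\theta$ is defined over $N\succeq M$.

If $\theta^{-1}[c,d]$ is thick, then $[c,d]$ meets $Z(\theta)$. Indeed, let $t$ be the infimum of the $e\in[c,d]$ for which $\theta^{-1}[c,e]$ is thick. For $\epsilon>0$, the set $\theta^{-1}[c,t+\epsilon)$ is thick and $\theta^{-1}[c,t-\epsilon]$ is not. The non-thick sets form an ideal by Lemma \ref{thick-def}, so $t\in Z(\theta)$.

Let $q$ be a global weakly generic type, realized by $a$ in a larger model. We have shown that every closed bounded interval in $\theta(q)$ meets the finite set $Z(\theta)$. Consequently:
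\begin{itemize}
\item[$(*)$] if $M\preceq N\prec\M$ and $e\in\dcl(Na)$ is a single element, then $\tp(e/\M)$ is $\pm\infty$, or is one of $t,t^+,t^-$ for some $t\in N$.
\end{itemize}
We call $\pm\infty$, respectively $t$, the limit of $e$. The Marker--Steinhorn theorem \cite{MS} says that $\tp(a/M)$ is definable if every element of $\dcl(Ma)$ has a definable type over $M$. So $q|M$ is definable, and it suffices to prove that $q$ is its heir.

Let $M\preceq N\prec\M$ and $b\in\M\setminus N$. By $(*)$, $b\notin\dcl(Na)$. So each set in $\tp(b/Na)$ contains an interval $(e_1,e_2)$ around $b$ with $e_i\in\dcl(Na)\cup\{\pm\infty\}$. The limits $t_i\in N\cup\{\pm\infty\}$ of the $e_i$ satisfy $t_1<b<t_2$, and any point of $N$ in $(t_1,t_2)$ lies in $(e_1,e_2)$. Thus $\tp(b/Na)$ is finitely satisfiable in $N$. This is trivially true for $b\in N$ too.

Given $b_1,\dots,b_m\in\M$, apply this to each $b_i$ with $N=\dcl(Mb_1\dots b_{i-1})$. By transitivity, $\tp(b_1,\dots,b_m/Ma)$ is finitely satisfiable in $M$. Hence $q$ is the heir of $q|M$.
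\end{proof}

Call a decomposition \eqref{dec} \emph{rigid over $N$} if it is defined over $N$, the map $\pi$ has an $N$-definable section $f$, and all global weakly generic types on $H$ are definable over $N$. The use of distality below follows \cite{YZ1}. We state the lemma for any distal theory because we will also need it in $T_0$.

\begin{lemma}\label{product}
In a distal theory, let $G$ be definably amenable with a decomposition which is rigid over $N$. Let $s$ be a global weakly generic type on $G$, and let $q$ and $r$ be its images under $g\mapsto gf(\pi(g))^{-1}$ and $\pi$. Then $q$ is weakly generic on $H$, $r$ is generic on $C$, and $s$ is determined by $q$ and $r$. In particular, $G$ is stationary.
\end{lemma}
\begin{proof}
The first map commutes with left translation by $H$, and $\pi$ is a surjective homomorphism. So $q$ and $r$ have bounded orbits and are weakly generic. Hence $q$ is definable over $N$, and $r$ is generic and finitely satisfiable in $N$. There are boundedly many such pairs. By Fact \ref{orth}, $q(x)\cup r(y)$ is complete, and $s$ is its image under $(x,y)\mapsto xf(y)$.
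\end{proof}

The next result contains Theorem \ref{A}.

\begin{theorem}\label{stat}
The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is stationary.
\item $G$ has no direction function over $M$.
\item $G$ has a decomposition which is rigid over $M$.
\end{enumerate}
In $\pCF$, they hold if and only if $G$ has a decomposition over $M$ with $H$ virtually $\Ga^s\times\Gm^t$ and $s\leq1$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $\theta$ be a direction function with ball $D$, and let $t\in D(\M)$. The sets $\theta^{-1}(J)$, for balls $J$ with $t\in J\sq D$, are thick and downward directed. By compactness, some minimal subflow $I_t$ of $S_G(\M)$ lies in all the $[\theta^{-1}(J)]$. Distinct $t$ give disjoint $I_t$, so $G$ is not stationary.

(ii)$\Rightarrow$(iii). By Corollary \ref{dir-nonamen}, $G$ is definably amenable. Take the decomposition in Fact \ref{str}(i). By Lemma \ref{dir-transfer}, $H$ has no direction function over $M$. Now apply Lemma \ref{dfg-padic} or Lemma \ref{dfg-omin}. The section $f$ is given by Skolem functions.

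(iii)$\Rightarrow$(i) is Lemma \ref{product}.

In $\pCF$, the last condition follows from (ii) by Lemma \ref{dfg-padic}(i), and it implies (iii) by Lemma \ref{dfg-padic}(ii).
\end{proof}

\begin{rmk}\label{agree}
\upshape
In \cite{YZ2}, stationarity over $M=\Q$ means that weakly generic types over $M$ have unique global weakly generic extensions. The two definitions agree there. If (iii) holds, the types $q$ and $r$ in Lemma \ref{product} are determined by their restrictions to $M$. For $r$ this uses Fact \ref{coheir} and the definability of types over $\Q$ \cite{Del}. If (ii) fails, each $I_t$ restricts to a subflow of $S_G(M)$, and so contains a type whose restriction is almost periodic. Two of these unboundedly many types have the same restriction.
\end{rmk}

Following \cite{YZ1,YZ2}, a dfg group defined over $M$ is \emph{bad} if there are a strongly $f$-generic type $q$ over $M$ and an $M$-definable function $\theta$ such that $\theta(q)$ is finitely satisfiable in $M$ and $\theta(q)|M$ is not algebraic.

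\begin{coro}\label{bad}
A dfg group $G$ defined over $M$ is bad if and only if it is not stationary.
\end{coro}
\begin{proof}
Suppose that $G$ is stationary, and take a decomposition which is rigid over $M$. The image in $C$ of a dfg type is definable and generic, so it is realized by Fact \ref{orth}. Thus $C$ is finite, and every global weakly generic type $q$ on $G$ is definable over $M$. If $\theta(q)$ is also finitely satisfiable in $M$, then it is realized in $M$. So $G$ is not bad. This direction is as in \cite{YZ1}.

Suppose that $G$ is not stationary. Take a direction function $\theta$ with ball $\{|x|<1\}$, and extend it by $0$ to all of $G$. Let $\varpi=p$ in $\pCF$ and $\varpi=1/2$ otherwise. For $n\geq1$, put $J_n=\{x:|x-\varpi^n|<|\varpi|^{2n+2}\}$ and $Y_n=\theta^{-1}(J_n)$.

Since $Y_n$ is thick, the partial type $\{gY_n:g\in G\}$ is consistent. It is $M$-invariant, so it does not divide over $M$. Forking and dividing agree over models \cite{CK}, so it extends to an $M$-invariant global type $r_n$. Let $a$ realize a strongly $f$-generic type over $M$, and let $b\models r_n|\M a$. Then $q_n=\tp(ab/\M)$ is $M$-invariant and $G^{00}$-invariant, and it contains $Y_n$. Let $q$ be the limit of the $q_n$ along a nonprincipal ultrafilter. It has the same invariance properties, so it is strongly $f$-generic over $M$.

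A definable subset of $\M$ splits only finitely many $J_n$. In the $o$-minimal case this holds because the $J_n$ are disjoint intervals. In $\pCF$, consider a cell with centre $c$ and exponent $k$, and choose $l\geq 1$ with $1+p^l\OO\sq P_k$. If $n\geq l$ and $|c|\neq|p|^n$, then $(x-c)/(x'-c)\in1+p^l\OO$ for all $x,x'\in J_n$, so the cell does not split $J_n$.

It follows that $\theta(q)$ is the ultralimit of the types $\tp(\varpi^n/\M)$. This type is finitely satisfiable in $M$ and contains no finite set, so $G$ is bad.
\end{proof}

\section{Gauges}

\begin{definition}\label{def-gauge}
A \emph{gauge} on $G$ over $M$ consists of an $M$-definable partial function $\delta:G\to\M$ and a nonempty set $\T\sq M^\times$, not necessarily definable, such that the sets $B_t=\{g\in\dom\delta:|\delta(g)|\leq|t|\}$ satisfy:
\begin{enumerate}
\item[(G1)] $B_t$ is generic for every $t\in\T$;
\item[(G2)] for every finite $F\sq G(M)$ there is $t\in\T$ such that $FB_t$ is not thick.
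\end{enumerate}
\end{definition}

For each $t\in\T$ there is $t'\in\T$ with $|t'|<|t|$. To see this, apply (G2) to a finite $F$ with $FB_t=G$.

\begin{lemma}\label{gauge-transfer}
$G$ has a gauge over $M$ if its image under an $M$-definable homomorphism has one, or if an $M$-definable finite index subgroup $G_1$ has one.
\end{lemma}
\begin{proof}
Under a surjective homomorphism $\pi$, preimages of generic sets are generic, and $F\pi^{-1}(B_t)=\pi^{-1}(\pi(F)B_t)$. So a gauge pulls back. In the second case, generic subsets of $G_1$ are generic in $G$, and $G\setminus FB_t$ contains $G_1\setminus(F\cap G_1)B_t$. So a gauge on $G_1$ is a gauge on $G$.
\end{proof}

\begin{lemma}\label{gauge-nonamen}
If $G$ is not definably amenable, it has a gauge over $M$.
\end{lemma}
\begin{proof}
Work in $M$, with the notation of Lemma \ref{boundary}. Fix $W_0\in X$ and an affine chart $U$ containing it. By (b), the set $\{g\in G_1:gW_0\in O\}$ is generic in $G_1$ for each nonempty definable open $O\sq X$.

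When $gW_0\in U$, let $\delta(g)$ be the first coordinate of $gW_0-W_0$ having maximal absolute value. Let $\T=M^\times$. Then $B_t=\{g\in G_1:gW_0\in O_t\}$, where the sets $O_t=\{W\in X\cap U:\|W-W_0\|\leq|t|\}$ form a neighbourhood basis of $W_0$ in $X$. This gives (G1).

Let $F\sq G_1$ be finite, and choose $W_1\in X\setminus FW_0$. The action is by homeomorphisms of a Hausdorff space, so there are $t$ and a definable open $O\ni W_1$ with $O\cap FO_t=\emptyset$. Then $FB_t$ is disjoint from the generic set $\{g:gW_0\in O\}$. This gives (G2) for $G_1$, and Lemma \ref{gauge-transfer} applies.
\end{proof}

Next let $C$ be an infinite fsg group defined over $M$, with invariant measure $\mu$. A pair $(\delta,\T)$ is a gauge on $C$ provided that
\begin{equation}\label{small}
\mu(B_t)>0\ \text{ for all }t\in\T,\qquad\text{and}\qquad\inf_{t\in\T}\mu(B_t)=0.
\end{equation}
Indeed, when $\mu(B_t)$ is small, the complement of $FB_t$ has positive measure, and so is generic by Fact \ref{fsg}(ii). Over $\Q$ or $\mathbb R$, small neighbourhoods of the identity satisfy \eqref{small}. Over a general model such neighbourhoods need not be generic, so a different argument is needed.

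\begin{lemma}\label{atomless}
Let $Y\sq C$ and $\delta:Y\to\M$ be $M$-definable, with $\mu(Y)>0$. Suppose that $\{x\in Y:|\delta(x)|=|a|\}$ is null for every $a\in M$. Then $\delta$ and $\T=\{t\in M^\times:\mu(B_t)>0\}$ satisfy \eqref{small}.
\end{lemma}
\begin{proof}
Let $0<\epsilon<\mu(Y)$. By Fact \ref{fsg}(iii), there is a finite $E\sq Y(M)$ meeting every set of the form $\{|a|<|\delta|<|b|\}$ or $\{|a|<|\delta|\}$ which has measure at least $\epsilon$. List the absolute values of the elements of $\{0\}\cup\delta(E)$ as $0=|t_0|<\dots<|t_m|$, with $t_i\in M$.

The sets $\{|t_{i-1}|<|\delta|<|t_i|\}$ and $\{|t_m|<|\delta|\}$ miss $E$, so each has measure less than $\epsilon$. In particular $\mu(B_{t_m})>0$. Let $i$ be least with $\mu(B_{t_i})>0$. The level sets are null, so $i\geq1$ and $\mu(B_{t_i})<\epsilon$.
\end{proof}

\begin{lemma}\label{gauge-compact}
Every infinite fsg group $C$ defined over $M$ has a gauge over $M$.
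\end{lemma}
\begin{proof}
Let $n=\dim C\geq1$. Choose a chart of positive measure and identify it with an $M$-definable open set $O\sq\M^n$. Sets of dimension less than $n$ are not generic, so they are null. In the $o$-minimal case, Lemma \ref{atomless} therefore applies to the first coordinate function on $O$.

Now let $T=\pCF$. Embed $M$ elementarily in an ultrapower $\Q^I/\mathcal U$. By Fact \ref{lie}(iii), for almost all $i\in I$ the formulas defining $C$ and its atlas give a compact group $C_i$ with a $C^1$ atlas over $\Q$. The ultralimit of the normalized Haar measures of the $C_i$ is a $C(M)$-invariant Keisler measure over $M$. By Fact \ref{fsg}(ii), it agrees with $\mu$ on $M$-definable sets.

For $x\in O$, let $j(x)$ be the Jacobian determinant at $x$ of the map $x'\mapsto x^{-1}x'$, read in $O$ and in a fixed chart at the identity. The function $j$ is $M$-definable. In almost every factor, Haar measure on $O_i$ is a constant multiple of $|j_i(x)|\,dx$.

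Apply Fact \ref{cell} to $O$ and $j$, and choose a cell $Y$ of positive measure, with centre $c$ and exponent $k$. Put $u(y,z)=z-c(y)$ on $Y$. If every set $\{|u|=|a|\}$ with $a\in M$ is null, Lemma \ref{atomless} applies to $u$.

Otherwise some such set has positive measure, and $a\neq0$ for dimension reasons. Choose $l\geq1$ with $1+p^l\OO\sq P_k$. This subgroup has finite index in $\OO^\times$. So, after multiplying $a$ by a unit of $M$, the set
\[
Y'=\{x\in Y:|u(x)-a|\leq|ap^l|\}
\]
has positive measure. Membership of $(y,z)$ in $Y$ depends only on $y$, on $|z-c(y)|$, and on the class of $z-c(y)$ modulo $P_k$. Hence the fibre of $Y'$ above any $y$ is either empty or all of $c(y)+a+ap^l\OO$, and $|j|$ is constant on it. These are first-order statements, so they hold in almost every factor. Fubini's theorem in those factors gives
\[
\mu\{x\in Y':|u(x)-a|\leq|ap^{l+m}|\}=p^{-m}\mu(Y')\qquad(m\in\mathbb N).
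\]
Thus $\delta=(u-a)|_{Y'}$ and $\T=\{ap^{l+m}:m\in\mathbb N\}$ satisfy \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{gauge-nonamen}, we may assume that $G$ is definably amenable. Take a decomposition over $M$. If $C$ were finite, a dfg type on $H$ would be one on $G$. So $C$ is infinite, and Lemmas \ref{gauge-compact} and \ref{gauge-transfer} give a gauge.
\end{proof}

\section{The main theorem}

We first combine the two functions. This step uses neither NIP nor amenability.

\begin{lemma}\label{key}
If $G$ has both a direction function and a gauge over $M$, then some weakly generic type in $S_G(M)$ is not almost periodic.
\end{lemma}
\begin{proof}
Let $(\delta,\T)$ be a gauge, and fix $t_0\in\T$. We may discard the $t\in\T$ with $|t|>|t_0|$. Choose a direction function $\theta$ whose ball contains $\{x:|x|\leq|t_0|\}$. Put
\[
A=\{g\in\dom\delta\cap\dom\theta:|\delta(g)|\leq|\theta(g)|\},\qquad E_t=\{g\in\dom\theta:|\theta(g)|\leq|t|\}.
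\]
Then $A\cap E_t\sq B_t$. For $t\in\T$, let
\[
K_t=\{r\in\WGen(S_G(M)):A\in r,\text{ and }E_t\in gr\text{ for all }g\in G(M)\}.
\]
The $K_t$ form a chain of closed sets.

Each $K_t$ is nonempty. Choose $t'\in\T$ with $|t'|<|t|$. The set $Y=\{g:|t'|\leq|\theta(g)|\leq|t|\}$ is thick, so $[Y]$ contains a minimal subflow $I$. Since $B_{t'}$ is generic, some $r\in I$ contains $B_{t'}$. We have $B_{t'}\cap Y\sq A$ and $Y\sq E_t$, so $r\in K_t$.

By compactness there is $r\in\bigcap_tK_t$. This type is weakly generic and contains $A$. Suppose that it is almost periodic. By Fact \ref{dyn}(ii), $G(M)=F\cdot R(r,A)$ for some finite $F\sq G(M)$. Let $t\in\T$. For $g\in R(r,A)$, the type $gr$ contains both $A$ and $E_t$, and hence $B_t$. So the whole orbit of $r$ lies in $[FB_t]$, and $FB_t$ is thick. As $F$ does not depend on $t$, this contradicts (G2).
\end{proof}

\subsection{Local case}

It remains to prove the positive half over an arbitrary model. We do so in theories general enough to include $T_0$. The dfg case was considered in \cite{PY}, and Yao \cite{Y} proved it for trigonalizable algebraic groups over $\Q$. The argument below works in any NIP theory.

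\begin{lemma}\label{pos-dfg}
In an NIP theory, let $G$ be a dfg group defined over $N$. Then every weakly generic $r\in S_G(N)$ is almost periodic.
\end{lemma}
\begin{proof}
Let $\bar r$ be a global weakly generic extension of $r$, and let $Y\in r$. The set $R=\{g\in G:Y\in g\bar r\}$ is externally definable in the monster model. It contains the identity, and $RG^{00}=R$ by Fact \ref{amen}(ii).

Let $q$ be a definable global weakly generic type, translated so that it concentrates on $G^{00}$. By saturation, each set in $gq$ meets $gG^{00}$, for every $g\in G$. Fact \ref{coheir}, applied to the monster model, gives $D\in q$ which is contained in $R$ or disjoint from it. Since $D$ meets $G^{00}\sq R$, we have $D\sq R$.

Put $E=\{g\in G:D\in gq\}$. If $g\in E$, then $gG^{00}$ meets $D$, so $g\in R$. The set $E$ is definable and contains $G^{00}=G^0$. By compactness it contains a subgroup of finite index in $G$. Hence $R(r,Y)=R\cap G(N)$ is syndetic, and Fact \ref{dyn}(ii) applies.
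\end{proof}

The next two lemmas extend the stationary case treated in \cite{YZ1}.

\begin{lemma}\label{pos-stat}
In a distal theory, let $G$ be definably amenable with a decomposition which is rigid over $N$. Then every weakly generic $s\in S_G(N)$ is almost periodic.
\end{lemma}
\begin{proof}
Extend $s$ to a global weakly generic type $\bar s$, and let $q,r$ be its images as in Lemma \ref{product}. Take a small, sufficiently saturated $N'\succ N$ and $g\models\bar s|N'$. Write $g=hf(c)$ with $c=\pi(g)$. By Fact \ref{orth}, $h\models q|N'c$.

Let $q'$ be the image of $q$ under the definable automorphism $x\mapsto f(c)^{-1}xf(c)$ of $H$. It is weakly generic, so by rigidity it is definable over $N$. We have $g=f(c)h'$ with $h'\models q'|N'c$.

Fix $Y\in s$. The set $Y'=\{a\in G:Y\in aq'\}$ is $N$-definable, and
\begin{equation}\label{return}
R(s,Y)=\{a\in G(N):af(c)\in Y'\}.
\end{equation}
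The $N$-definable subgroup $H_1=\{k\in H:Y'k=Y'\}$ contains $H^{00}$, because $H^{00}$ fixes $q'$. So $H_1$ has finite index in $H$.

Any minimal subflow of $S_G(N)$ projects onto the unique minimal subflow of $S_C(N)$, which contains $\tp(c/N)$. Hence $\tp(f(c)k/N)$ is almost periodic for some $k\in H$. Choose $k_0\in H(N)$ with $kk_0\in H_1$. Right translation by $k_0$ is an automorphism of the flow $S_G(N)$, so $s'=\tp(f(c)kk_0/N)$ is almost periodic too.

By \eqref{return} and the definition of $H_1$, we have $R(s,Y)=R(s',Y')$. This set contains the identity, so $Y'\in s'$, and therefore the set is syndetic. By Fact \ref{dyn}(ii), $s$ is almost periodic.
\end{proof}

\begin{lemma}\label{rigid-ext}
A decomposition which is rigid over $M$ in $T$ is rigid over $M_0$ in $T_0$.
\end{lemma}
\begin{proof}
By Fact \ref{ext}(ii), it remains a decomposition in $T_0$. Let $q_0\in S_H(\M_0)$ be weakly generic. Its reduct $q\in S_H(\M)$ is $H^{00}$-invariant, so it is weakly generic, and hence definable over $M$. By Facts \ref{ext}(i) and \ref{coheir}, $q_0$ is the only extension of $q$ to $\M_0$.

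Let $q_1\in S_H(M_0)$ extend $q|M$. It is definable, so it has a global heir $\bar q_1$ which is definable over $M_0$. For a formula in the language of $T$, the definitions of $q_1$ and of $q$ agree on $M$, and so they agree on $\M_0$. Thus $\bar q_1$ extends $q$, and $q_0=\bar q_1$ is definable over $M_0$.
\end{proof}

\begin{theorem}\label{local}
Conditions (i), (ii) and (iv) of Theorem \ref{Main} are equivalent.
\end{theorem}
\begin{proof}
(iv)$\Rightarrow$(ii). If $G$ has dfg, apply Lemma \ref{pos-dfg} in $T_0$, using Fact \ref{ext}. If $G$ is stationary, then by Theorem \ref{stat} and Lemma \ref{rigid-ext} it has a decomposition which is rigid over $M_0$. Apply Lemma \ref{pos-stat} in the distal theory $T_0$.

(ii)$\Rightarrow$(i). The flow $S_G(M)$ is a factor of $S_G(M_0)$.

(i)$\Rightarrow$(iv). If (iv) fails, Theorems \ref{stat} and \ref{B} give a direction function and a gauge over $M$. By Lemma \ref{key}, (i) fails.
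\end{proof}

\subsection{Global case}

\begin{theorem}\label{global}
Conditions (iii) and (iv) of Theorem \ref{Main} are equivalent.
\end{theorem}
\begin{proof}
Theorem \ref{local} holds for every model over which $G$ is defined. Apply it to $\M$, viewed as a small submodel of a larger monster model. Having dfg does not depend on the choice of monster model. By Theorem \ref{stat}(ii), neither does stationarity.
\end{proof}

A group satisfying (iv) has a global type with a bounded orbit, so it is definably amenable. This proves the last sentence of Theorem \ref{Main} and completes its proof.

Finally, the negative half of the theorem survives in any expansion of $M$, with or without NIP.

\begin{coro}
Suppose that $G$ does not have dfg and is not stationary; for example, let $G=\mathrm{SL}_n$ with $n\geq2$. Then $\AP(S_G(M'))\neq\WGen(S_G(M'))$ for every expansion $M'$ of $M$.
\end{coro}
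\begin{proof}
The flow $S_G(M)$ is a factor of $S_G(M')$, so this follows from Theorem \ref{Main} and Fact \ref{dyn}.
\end{proof}

\end{document}
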